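\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Semi-lattice Tractability by Counting Orbits]{Tractability from
Semi-lattice Operations by Counting Orbits of Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky, Macpherson, and Thapper proved that the constraint satisfaction
problem of a countable structure is in P if the structure has sub-exponentially
many orbits of $n$-subsets and a semi-lattice polymorphism, or merely totally
symmetric polymorphisms of every arity. Their proof breaks an automorphism group
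into primitive pieces, identifies the pieces with the help of theorems of
Macpherson and of Cameron, and then shows that they do not interact.

We give a short proof that needs neither the decomposition nor these two
theorems. It rests on one inequality: if the relevant group has $k$ orbits, then
the stabilizer of $n$ points has at most $2n+k$ orbits. Apart from the existence
of model-complete cores, we use only Ramsey's theorem for pairs and Neumann's
separation lemma.
\end{abstract}

\maketitle

\section{Introduction}

Many tractability results in constraint satisfaction say that a problem is easy
as soon as its constraints are closed under a suitable operation. This paper
gives a new proof of such a result for infinite domains.

All structures below are relational, non-empty, and finite or countably infinite.
A \emph{homomorphism} from $A$ to $B$ is a map that sends the tuples of each
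relation of $A$ into the corresponding relation of $B$; we write
$A\rightarrow B$ if there is one. Each structure $\Gamma$ with a finite
signature defines a decision problem $\Csp(\Gamma)$, which asks of a given
finite structure $A$ whether $A\rightarrow\Gamma$.

A \emph{polymorphism} of $\Gamma$ is a homomorphism
$f\colon\Gamma^m\to\Gamma$. It is \emph{totally symmetric} if
$f(x_1,\dots,x_m)$ depends only on the set $\{x_1,\dots,x_m\}$. A binary
polymorphism $\wedge$ that is idempotent, commutative, and associative is a
\emph{semi-lattice polymorphism}. It yields the totally symmetric polymorphism
$x_1\wedge\dots\wedge x_m$ for every $m\geq1$.

For finite $\Gamma$, a semi-lattice polymorphism puts $\Csp(\Gamma)$ in P, by a
theorem of Jeavons, Cohen, and Gyssens~\cite{JCG}. For infinite $\Gamma$ it does
not even guarantee decidability, and Bodirsky, Macpherson, and
Thapper~\cite{BMT} added a hypothesis on the automorphism group $\Aut(\Gamma)$.
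For a permutation group $G$, let $\gamma_G(n)$ be the number of its orbits on
$n$-element subsets. We call $G$ \emph{sub-exponential} if there is no $c>1$
such that $\gamma_G(n)\geq c^n$ for all large $n$, and we call $\Gamma$
sub-exponential if $\Aut(\Gamma)$ is. We prove their main theorem in its
stronger form \cite[Theorems~1.1 and~2.5]{BMT}.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma$ is sub-exponential and has a finite signature. If
$\Gamma$ has totally symmetric polymorphisms of every arity, and in particular
if it has a semi-lattice polymorphism, then $\Csp(\Gamma)$ is in \textup{P}.
\end{theorem}

The difficulty lies in showing that the model-complete core of $\Gamma$ is built
from finitely many points and finitely many independent copies of
$(\mathbb Q;<)$. In~\cite{BMT} this takes three steps. The group induced on each
infinite orbit is shown to be primitive. It is then identified by Macpherson's
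exponential lower bound for primitive groups~\cite{Macpherson} and Cameron's
classification of highly set-transitive groups~\cite{Cameron76}. A separate
argument excludes interaction between orbits.

Much more is now known about slow orbit growth. Building on work of
Lachlan~\cite{Lachlan}, Simon~\cite{Simon}, and Braunfeld~\cite{Braunfeld},
Bodor~\cite{Bodor} classified a class containing all sub-exponential structures
and showed that its members are interpretable in $(\mathbb Q;<)$. Together with
\cite[Theorem~2.4 and Lemma~4.1]{BMT} this also gives Theorem~\ref{thm:main},
but by way of a far deeper classification.

Our proof uses none of these results. The polymorphisms prevent automorphisms
of the core from permuting a finite set non-trivially. It follows that fixing a
point of an infinite orbit cuts that orbit into at least three pieces, as it
does in $(\mathbb Q;<)$. We show that nothing more can happen: one additional
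piece could be replicated linearly often, and this would force exponential
growth. The linear orders and their independence are both read off from the
resulting count.

The algorithm, the passage to the core, and the observation on finite sets are
due to~\cite{BMT}; we include their short proofs. The new part is
Sections~\ref{ssect:reduction} and~\ref{ssect:bound}. It uses some familiar
devices. Moving one finite set into general position with respect to another by
Neumann's lemma is routine in model theory, as is the passage to a subgroup of
finite index that fixes the strong types. Orbit growth is bounded from below in
terms of the orbits of a point stabilizer in~\cite{AC}, and the growth of a
group is compared with that of a stabilizer in \cite[Lemma~2.2]{Simon}.

\subsection*{Overview}
Section~\ref{sect:alg} reduces Theorem~\ref{thm:main} to the computation of
small finite samples of $\Gamma$. Section~\ref{sect:class} describes the core of
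$\Gamma$ and obtains the samples, which completes the proof.
Section~\ref{sect:examples} illustrates the main inequality, and
Section~\ref{sect:concl} records a sharper form of the classification.

\section{Algorithm}\label{sect:alg}

The \emph{arc-consistency procedure} takes two finite structures $A$ and $B$ of
the same signature. It keeps a list $L(x)\subseteq B$ for each $x\in A$,
initially all of $B$. For a \emph{constraint} $(x_1,\dots,x_r)\in R^A$, the
\emph{supporting tuples} are the elements of
\[
R^B\cap\bigl(L(x_1)\times\dots\times L(x_r)\bigr).
\]
As long as some value in some $L(x_i)$ is not the $i$-th entry of a supporting
tuple of such a constraint, the procedure deletes it. It accepts if no list is
empty at the end. There are at most $|A|\,|B|$ deletions, so the running time is
polynomial in the sizes of $A$ and $B$.

Following~\cite{BMT}, we run this procedure on a finite part of $\Gamma$ that
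grows with the instance.

\begin{definition}
An \emph{$n$-sample} of $\Gamma$ is a finite structure $B$ that embeds into
$\Gamma$ and satisfies $A\rightarrow B$ whenever $A\rightarrow\Gamma$ and
$|A|=n$. An \emph{efficient sampling algorithm} for $\Gamma$ computes an
$n$-sample in time polynomial in $n$.
\end{definition}

The next statement is proved in Section~\ref{sect:class}.

\begin{theorem}\label{thm:sampling}
Under the hypotheses of Theorem~\ref{thm:main}, the structure $\Gamma$ has an
efficient sampling algorithm.
\end{theorem}

It implies the main theorem by the classical argument linking arc-consistency
with totally symmetric operations~\cite{FV,DP}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $A$, compute an $|A|$-sample $B$, run arc-consistency on $(A,B)$, and
return its answer. This takes polynomial time. If $A\rightarrow\Gamma$, then
there is a homomorphism $h\colon A\to B$. The value $h(x)$ is never deleted from
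$L(x)$, so the procedure accepts.

Suppose conversely that it accepts, and regard $B$ as a substructure of
$\Gamma$. Let $r\geq 1$ bound the arities of the relations, and let $f$ be a
totally symmetric polymorphism of $\Gamma$ of arity $m=|B|^r$. Define $h(x)$ to
be the value of $f$ on any $m$-tuple whose set of entries is the final list
$L(x)$. Given a constraint $(x_1,\dots,x_s)\in R^A$, enumerate its supporting
tuples as $t_1,\dots,t_m$, with repetitions if necessary. Their $i$-th entries
make up exactly $L(x_i)$. Applying $f$ to $t_1,\dots,t_m$ coordinatewise
therefore gives $(h(x_1),\dots,h(x_s))\in R^\Gamma$. Thus $h$ is a homomorphism
from $A$ to $\Gamma$.
\end{proof}

\section{Classification}\label{sect:class}

We prove Theorem~\ref{thm:sampling} from the top down.
Section~\ref{ssect:cores} reduces it to a statement about permutation groups.
Section~\ref{ssect:reduction} derives that statement from a bound on the number
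of orbits of a stabilizer, and Section~\ref{ssect:bound} proves the bound.

\subsection{Preliminaries}
Let $G$ be a permutation group on a countably infinite set $D$. We write $G_S$
for the pointwise stabilizer of a finite set $S\subseteq D$, and $G_b$ for
$G_{\{b\}}$. The group $G$ is \emph{oligomorphic} if it has finitely many orbits
of $n$-tuples for every $n$; each $G_S$ is then oligomorphic too. A countably
infinite structure is $\omega$-categorical exactly if its automorphism group is
oligomorphic (see~\cite{Oligo}).

A sub-exponential group is oligomorphic. Indeed, $\gamma_G(N)$ is finite for
arbitrarily large $N$, and for $N\geq n$ there are at most $N^n\gamma_G(N)$
orbits of $n$-tuples. A subgroup of index $m$ in $G$ has at most $m\gamma_G(n)$
orbits of $n$-subsets, so sub-exponential growth passes to subgroups of finite
index.

We call $G$ \emph{locally rigid} if every $\alpha\in G$ that maps a finite set
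onto itself fixes that set pointwise. Equivalently, no element of $G$ has a
finite cycle of length greater than one. Subgroups inherit this property, and
every finite orbit of a locally rigid group is a fixed point.

\begin{lemma}[Neumann's separation lemma \cite{Neumann}]\label{lem:neumann}
Let a group $G$ act on a set $\Omega$ with all orbits infinite. For any finite
$P,Q\subseteq\Omega$ there is $\alpha\in G$ with $\alpha P\cap Q=\emptyset$.
\end{lemma}

\subsection{Model-Complete Cores}\label{ssect:cores}
A relation is \emph{primitive positive definable} if it can be defined from
atomic formulas by conjunction and existential quantification. Such relations
are preserved by all polymorphisms. We need the following general fact about
$\omega$-categorical structures.

\begin{theorem}[Bodirsky \cite{Cores}]\label{thm:core}
For every $\omega$-categorical structure $\Gamma$ there is a structure $\Delta$,
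its \emph{model-complete core}, such that $\Gamma\rightarrow\Delta$ and
$\Delta\rightarrow\Gamma$, and every orbit of tuples of $\Aut(\Delta)$ is
primitive positive definable in $\Delta$.
\end{theorem}

The next lemma corresponds to Proposition~3.4 and a special case of Lemma~3.14
of~\cite{BMT}.

\begin{lemma}\label{lem:core}
Let $\Gamma$ be an infinite structure as in Theorem~\ref{thm:main}. Then its
model-complete core $\Delta$ embeds into $\Gamma$, and $\Aut(\Delta)$ is
sub-exponential and locally rigid.
\end{lemma}

\begin{proof}
Fix homomorphisms $\iota\colon\Delta\to\Gamma$ and $\rho\colon\Gamma\to\Delta$.
The polymorphisms of $\Delta$ preserve all orbits of tuples. In particular, on
each finite set, each endomorphism of $\Delta$ agrees with an automorphism.
Hence $\rho\iota$ is an embedding, and so is $\iota$.

Let $S,T$ be $n$-subsets of $\Delta$ with $\alpha\iota(S)=\iota(T)$ for some
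$\alpha\in\Aut(\Gamma)$. Then $\rho\alpha\iota(S)=\rho\iota(T)$. As
$\rho\alpha\iota$ and $\rho\iota$ are endomorphisms, $S$ and $T$ lie in one
orbit of $\Aut(\Delta)$. Thus
$\gamma_{\Aut(\Delta)}(n)\leq\gamma_{\Aut(\Gamma)}(n)$.

Finally, let $(x_1\,\dots\,x_m)$ be a cycle of an automorphism of $\Delta$. The
pairs $(x_1,x_2),\dots,(x_m,x_1)$ lie in one orbit $O$. If $f$ is an $m$-ary
totally symmetric polymorphism of $\Gamma$, then
$\rho f(\iota y_1,\dots,\iota y_m)$ is one of $\Delta$. Applying it to these
pairs gives a pair in $O$ with equal entries. So all pairs in $O$ have equal
entries, and $m=1$.
\end{proof}

From here on the polymorphisms play no role. Suppose that
$D=F\cup U_1\cup\dots\cup U_l$ is a disjoint union and that each $U_i$ is
linearly ordered. Call a map $p\colon S\to D$, where $S\subseteq D$ is finite,
\emph{monotone} if it is the identity on $S\cap F$ and a strictly increasing map
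from $S\cap U_i$ to $U_i$ for each $i$.

\begin{theorem}\label{thm:groups}
Let $G$ be a sub-exponential, locally rigid group on a countably infinite set
$D$. Then there are a subgroup $H\leq G$, a disjoint decomposition
$D=F\cup U_1\cup\dots\cup U_l$ with $F$ finite, and a dense linear order without
endpoints on each $U_i$, such that the restrictions of elements of $H$ to finite
sets are exactly the monotone maps.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
A finite structure is an $n$-sample of itself, so let $\Gamma$ be infinite. By
Lemma~\ref{lem:core}, every $n$-sample of the core $\Delta$ is one of $\Gamma$.
We may thus assume that $\Delta$ is infinite as well, and apply
Theorem~\ref{thm:groups} to $\Aut(\Delta)$.

Choose a sequence $u_{i,1}<u_{i,2}<\cdots$ in each $U_i$, and let $B_n$ be the
substructure of $\Delta$ induced on
$F\cup\{u_{i,s}\mid i\leq l,\ s\leq n\}$. Any set of at most $n$ points has a
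monotone map into $B_n$, and this map extends to an automorphism. So $B_n$ is an
$n$-sample.

For the same reason, whether a tuple lies in a relation of $\Delta$ depends only
on its entries in $F$, on the sets $U_i$ that contain its other entries, and on
how the entries within each $U_i$ compare. As the signature is finite, the
answers form a finite table, which we build into the algorithm. Representing
$u_{i,s}$ by $(i,s)$, we can then write down $B_n$ in time polynomial in $n$.
\end{proof}

\subsection{Reduction to a Bound on Stabilizers}\label{ssect:reduction}
We first show that fixing a point of an infinite orbit creates at least two new
orbits. For a binary relation $R$, put $R(b)=\{x\mid(b,x)\in R\}$.

\begin{lemma}\label{lem:split}
Let $U$ be an infinite orbit of an oligomorphic, locally rigid group $G$. Then
there are an orbit of pairs $R$ and distinct points $c_1,c_2,\ldots\in U$ with
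$(c_i,c_j)\in R$ for all $i<j$. For every $b\in U$, the sets $\{b\}$, $R(b)$,
and $R^{-1}(b)$ are three different orbits of $G_b$ inside $U$, and the last two
are infinite.
\end{lemma}

\begin{proof}
Enumerate $U$ and color each increasing pair by its orbit. Ramsey's theorem
gives $R$ and the points $c_i$. Since $R$ is an orbit of pairs of distinct
points, $R(b)$ and $R^{-1}(b)$ are orbits of $G_b$ that avoid $b$. They are
disjoint, because no element of $G$ swaps two points. Their sizes do not depend
on $b\in U$, and $R(c_i)$ and $R^{-1}(c_i)$ each have at least $i-1$ elements.
So both are infinite.
\end{proof}

The key step, proved in Section~\ref{ssect:bound}, is the matching upper bound.

\begin{proposition}\label{prop:bound}
Let $H$ be a sub-exponential, locally rigid group with $k$ orbits on a countably
infinite set $D$. Assume that every subset of $D$ with finitely many images
under $H$ is $H$-invariant. Then $H_S$ has at most $2|S|+k$ orbits on $D$, for
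every finite $S\subseteq D$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
\emph{The subgroup.} Let $\mathcal F$ be the family of subsets of $D$ that have
finitely many images under $G$. For $X\in\mathcal F$, call two points equivalent
if they lie in the same images of $X$. This equivalence relation is
$G$-invariant and has finitely many classes, and $X$ is a union of classes. An
oligomorphic group has only finitely many invariant binary relations, so
$\mathcal F$ is finite. Let $H$ be the kernel of the action of $G$ on
$\mathcal F$. It has finite index in $G$. Hence it is sub-exponential, and every
set with finitely many images under $H$ belongs to $\mathcal F$ and is
$H$-invariant. So Proposition~\ref{prop:bound} applies to $H$. Let $F$ be the set
of fixed points of $H$ and let $U_1,\dots,U_l$ be its infinite orbits, so that
$k=|F|+l$.

\emph{The orders.} Let $U$ be one of the $U_i$, and take $R$ and
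$c_1,c_2,\dots$ from Lemma~\ref{lem:split}, applied to $H$. For $b\in U$, the
group $H_b$ has at most $k+2$ orbits, of which at least $k-1$ lie outside $U$.
So it has exactly $k+2$, and $U$ is the disjoint union of $\{b\}$, $R(b)$, and
$R^{-1}(b)$. In other words, $R$ is a tournament on $U$.

To see that $R$ is transitive, let $(x,y),(y,z)\in R$. After applying an element
of $H$ we may assume that $(y,z)=(c_2,c_3)$. By Lemma~\ref{lem:split} for $H_y$,
fixing $z$ cuts the orbit $R(y)$ into at least three orbits. As $H_{\{y,z\}}$ has
at most $k+4$ orbits, no other orbit of $H_y$ is cut. Hence $x$ and $c_1$, which
both lie in $R^{-1}(y)$, are in the same orbit of $H_{\{y,z\}}$. Now
$(c_1,z)\in R$ gives $(x,z)\in R$. Thus $R$ is an $H$-invariant linear order on
$U$. It is dense because it is the orbit of $(c_1,c_3)$, and it has no endpoints
because $R(b)$ and $R^{-1}(b)$ are never empty.

\emph{The monotone maps.} Finite restrictions of elements of $H$ are clearly
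monotone. For the converse, let $T\subseteq D\setminus F$ be finite. The points
of $F\cup T$ and the open intervals into which $T$ cuts the $U_i$ partition $D$
into $2|T|+k$ non-empty $H_T$-invariant sets. By Proposition~\ref{prop:bound},
each of these sets is a single orbit of $H_T$.

We now extend a monotone map $p$ by induction on the size of its domain,
ignoring points of $F$. Let the domain be $S\cup\{x\}$ with $x\notin S$, and let
$\alpha\in H$ agree with $p$ on $S$. Then $\alpha(x)$ and $p(x)$ lie in the same
interval determined by $T=p(S)$. So some $\beta\in H_T$ maps $\alpha(x)$ to
$p(x)$, and $\beta\alpha$ extends $p$.
\end{proof}

\subsection{The Bound on Stabilizers}\label{ssect:bound}
Let $H$, $D$, and $k$ be as in Proposition~\ref{prop:bound}. For finite
$S\subseteq D$, let $o(S)$ be the number of orbits of $H_S$ on $D$, and call
\[
e(S)=o(S)-2|S|-k
\]
the \emph{excess} of $S$. We have to show that no set has positive excess. The
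first lemma lets us accumulate excess, and the second converts surplus orbits
into growth.

\begin{lemma}\label{lem:add}
For all finite $S,T\subseteq D$ there is $\alpha\in H$ with
$e(\alpha S\cup T)\geq e(S)+e(T)$.
\end{lemma}

\begin{proof}
Under symmetric difference, the $H_S$-invariant subsets of $D$ form a vector
space $V(S)$ of dimension $o(S)$ over the two-element field. By assumption, $H$
acts with infinite orbits on the subsets of $D$ that are not in $V(\emptyset)$.
Apply Lemma~\ref{lem:neumann} to the finite families
$V(S)\setminus V(\emptyset)$ and $V(T)\setminus V(\emptyset)$. Since
$\alpha V(S)=V(\alpha S)$, we obtain $\alpha\in H$ with
$V(\alpha S)\cap V(T)=V(\emptyset)$. Both $V(\alpha S)$ and $V(T)$ are subspaces
of $V(\alpha S\cup T)$, so
\[
o(\alpha S\cup T)\geq o(S)+o(T)-k .
\]
The claim follows, as $|\alpha S\cup T|\leq|S|+|T|$.
\end{proof}

\begin{lemma}\label{lem:count}
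Let $|S|=n$. Suppose that $H_S$ has distinct orbits
$Y_0,\dots,Y_n,Z_1,\dots,Z_j$ outside $S$, where $Y_0,\dots,Y_n$ are infinite.
Then $\gamma_H(N)\geq(4/3)^j$ for all $N\geq 3n+j$.
\end{lemma}

\begin{proof}
Take any $J\subseteq\{1,\dots,j\}$ and any non-negative integers
$m_0,\dots,m_n$ with sum $N-n-|J|$. For each such choice, pick one $N$-set
consisting of $S$, one point of $Z_i$ for each $i\in J$, and $m_i$ points of
$Y_i$ for each $i$. The number of sets picked is
\[
\sum_J\binom{N-|J|}{n}\geq 2^j\binom{N-j}{n},
\]
and they lie in different orbits of $H_S$.

At most $\binom Nn$ of them lie in any one orbit of $H$. Indeed, map each picked
set $X$ in that orbit onto a fixed representative by some $\alpha_X\in H$, and
record the $n$-subset $\alpha_XS$ of the representative. If
$\alpha_XS=\alpha_{X'}S$, then $\alpha_{X'}^{-1}\alpha_X$ lies in $H_S$ by local
rigidity. It maps $X$ to $X'$, so $X=X'$. Therefore
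\[
\gamma_H(N)\;\geq\;2^j\binom{N-j}{n}\bigg/\binom Nn
\;=\;2^j\prod_{M=N-j+1}^{N}\Bigl(1-\frac nM\Bigr)
\;\geq\;2^j\Bigl(\frac23\Bigr)^j. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Suppose that some set of size $d$ has positive excess, and let $j\geq1$. By
repeated use of Lemma~\ref{lem:add}, some set of size at most $jd$ has excess at
least $j$. Let $S$ be a smallest set with $e(S)\geq j$, and put $n=|S|\leq jd$.

No point of $S$ is fixed by the stabilizer of the others, since deleting such a
point would leave $o(S)$ unchanged and increase the excess. So if we fix the
points of $S$ one at a time, each lies in an infinite orbit of the stabilizer of
its predecessors. By Lemma~\ref{lem:split}, that orbit splits into pieces of
which at least two are infinite, while every other infinite orbit retains an
infinite piece. As $H$ has an infinite orbit to begin with, $H_S$ has at least
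$n+1$ infinite orbits. In total, it has $o(S)-n\geq n+1+j$ orbits outside $S$.

Lemma~\ref{lem:count} now gives $\gamma_H(N)\geq(4/3)^j$ for all
$N\geq(3d+1)j$. Since $j$ was arbitrary,
\[
\gamma_H(N)\geq(4/3)^{\lfloor N/(3d+1)\rfloor}\qquad\text{for all }N.
\]
This contradicts the assumption that $H$ is sub-exponential.
\end{proof}

The proofs of Theorems~\ref{thm:groups}, \ref{thm:sampling}, and~\ref{thm:main}
are now complete.

\section{Beyond the Hypotheses: Examples}\label{sect:examples}

The group $\Aut((\mathbb Q;<))$ attains the bound of
Proposition~\ref{prop:bound} for every $S$. The following two groups violate it,
although in both of them every set with finitely many images is invariant.

\begin{example}
Expand $(\mathbb Q;<)$ by a dense subset with dense complement. The automorphism
group is locally rigid and has two orbits. Fixing one point leaves five orbits,
so a single point has excess $1$. Accordingly the growth is exponential: there
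are $2^n$ orbits of $n$-subsets.
\end{example}

\begin{example}
On $\mathbb N^3$, take the equivalence relations of agreement in the first
coordinate and of agreement in the first two. The automorphism group is
transitive and sub-exponential (see~\cite{Braunfeld}), but not locally rigid.
Fixing $n$ points with distinct first coordinates leaves $3n+1$ orbits. So local
rigidity cannot be omitted.
\end{example}

\section{Concluding Remarks}\label{sect:concl}

The algorithm needs only a subgroup of $\Aut(\Delta)$ with the property in
Theorem~\ref{thm:groups}. A few more lines determine the whole group.

\begin{proposition}\label{prop:exact}
Theorem~\ref{thm:groups} holds with $H=G$.
\end{proposition}

\begin{proof}
The subgroup $H$ from the proof is normal in $G$, so every $\alpha\in G$ permutes
the finitely many orbits of $H$. By local rigidity, $\alpha$ fixes $F$ pointwise.
Suppose that $U,\alpha U,\dots,\alpha^{m-1}U$ is a cycle of infinite orbits with
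$m\geq2$, and let $x\in U$. The map that fixes $\alpha x,\dots,\alpha^{m-1}x$ and
sends $\alpha^mx$ to $x$ is monotone, so it extends to some $\beta\in H$. Then
$\beta\alpha$ has the cycle $(x\ \alpha x\,\dots\,\alpha^{m-1}x)$, which is
impossible. Hence $G$ preserves every orbit of $H$. Each member of $\mathcal F$
is a union of such orbits, so $G$ acts trivially on $\mathcal F$, and $G=H$.
\end{proof}

Automorphism groups are closed under pointwise limits. So $\Aut(\Delta)$ is the
direct product of finitely many copies of $\Aut((\mathbb Q;<))$ and a trivial
group on a finite set, which is the description of the core found in~\cite{BMT}.
In Section~\ref{sect:class}, total symmetry was used only through the identity
$f(x_1,\dots,x_m)=f(x_2,\dots,x_m,x_1)$. This description and
Theorem~\ref{thm:sampling} therefore hold whenever a sub-exponential structure
with finite signature has polymorphisms satisfying that identity for every $m$.

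Bodirsky, Macpherson, and Thapper conjectured that Theorem~\ref{thm:main} extends
to all $\omega$-categorical structures. Their cores are still locally rigid, but
the counting argument depends on the growth hypothesis, and we make no claim
about the conjecture.

\end{document}
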